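\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The order of growth of the crossing number of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The cone $CG$ of a graph $G$ is its join with a single vertex. Alfaro, Arroyo,
Der\v{n}\'ar and Mohar asked how small $\CR(CG)$ can be when $\CR(G)\ge k$.
They gave the lower bound $k+\sqrt{k/2}$, and conjectured that for simple
graphs the answer is $k+(\sqrt2+o(1))k^{3/4}$. We prove that
$\CR(CG)\ge k+\frac12k^{3/4}$ for every simple graph with $\CR(G)\ge k$, which
establishes the conjectured order of growth. When parallel edges are
permitted, we improve both the lower and the upper bound, and place the answer
between $k+\frac12+\sqrt{k+1/4}$ and $k+\lceil\sqrt{2k}\,\rceil$. We also
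find the order of growth under every bound on the edge multiplicity.
\end{abstract}

\section{Introduction}

Albertson's conjecture \cite{ACF} says that no graph of chromatic number $r$
has a smaller crossing number than $K_r$; a proof was recently announced by
Sadhu \cite{Sadhu}. The simplest way to raise the chromatic number of a graph
$G$ by one is to join a new vertex, the \emph{apex}, to every vertex of $G$ by
a single edge. The result is the \emph{cone} $CG$. Richter asked whether
$\CR(G)\ge\CR(K_n)$ forces $\CR(CG)\ge\CR(K_{n+1})$. Alfaro, Arroyo,
Der\v{n}\'ar and Mohar \cite{AADM} found a counterexample for $n=6$, and
turned the question into the following extremal problem.

\begin{problem}
Determine $f(k)$, the minimum of $\CR(CG)$ over all graphs $G$ with
$\CR(G)\ge k$, and $f_s(k)$, the same minimum over simple graphs.
\end{problem}

Our graphs are finite and loopless, and may have parallel edges unless they
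are called simple.

The main theorem of \cite{AADM} is the bound $f(k)\ge k+\sqrt{k/2}$, and an
example there gives $f(k)\le k+\sqrt{3k}$ when $k=3r^2$. For simple graphs,
the same paper finds $f_s(k)$ for $k\le5$ (see also Ding and Huang \cite{DH}
on small values), gives the upper bound $k+O(k^{3/4})$, and conjectures that
\begin{equation}\label{eq:conj}
 f_s(k)=k+(\sqrt2+o(1))\,k^{3/4}.
\end{equation}
The upper bound in (\ref{eq:conj}) is derived there from the Harary--Hill
conjecture, which was proved in a recent preprint \cite{OpenAI} (see
\cite{Balko,Salazar} for expositions). A lower bound of order $k^{3/4}$ on the
increase is noted in \cite{AADM} for graphs with quadratically many edges. For
general simple graphs, we know of no earlier lower bound that grows faster than
$\sqrt{k/2}$.

We have two main results. The first improves both bounds on $f$.

\begin{theorem}\label{thm:multi}
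For every $k\ge1$,
\[
 k+\tfrac12+\sqrt{k+\tfrac14}\ \le\ f(k)\ \le\ k+\bigl\lceil\sqrt{2k}\,\bigr\rceil .
\]
\end{theorem}

The second raises the exponent for simple graphs to its correct value.

\begin{theorem}\label{thm:simple}
If $G$ is a simple graph and $\CR(G)\ge k$, then
$\CR(CG)\ge k+\frac12k^{3/4}$.
\end{theorem}

Together with the upper bound, this gives the order of growth predicted by
(\ref{eq:conj}). We do not determine the constant.

\begin{corollary}\label{cor:theta}
For simple graphs, $f_s(k)=k+\Theta(k^{3/4})$.
\end{corollary}

Section~\ref{sec:sheets} introduces the redrawing operation behind both lower
bounds. The lower bound of Theorem~\ref{thm:multi} is proved in
Section~\ref{sec:lower}. The upper bound is proved in Section~\ref{sec:upper},
where we also obtain six exact values of $f$. In Section~\ref{sec:simple} we
prove Theorem~\ref{thm:simple}, and show that if edge multiplicities are at
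most $\mu$, then the least possible value of $\CR(CG)$ is
\[
 k+\Theta\bigl(\sqrt k+k^{3/4}/\sqrt{\mu}\,\bigr).
\]
None of our proofs uses the Harary--Hill formula.

\section{Two-sheet drawings}\label{sec:sheets}

The method of \cite{AADM} is to cut the edges of $G$ where they cross the edges
at the apex, and to move some of the pieces to a second page, using a large
cut in the graph of crossings. We borrow this idea, together with the notions
of depth and segment below. What we add is that the second page is a mirror
image of the whole drawing, so that vertices can be moved to it as well. The
two copies are glued in the same way as in Bokal's zip product \cite{Bokal}.

All drawings are on the sphere. Let $H$ be a graph, and consider a drawing of
$CH$, with apex $a$, in which no edge crosses itself and no \emph{apex edge}
$av$ crosses an edge adjacent to it. The \emph{depth} $h(v)$ of a vertex $v$
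of $H$ is the number of crossings on $av$. A \emph{colouring} is an arbitrary
map $\chi\colon V(H)\cup E(H)\to\{0,1\}$. Its \emph{cost} is
\[
 X(\chi)+\sum_{v\in V(H)}h(v)\cdot
 \bigl|\{e\in E(H): e\text{ is incident with }v,\ \chi(e)\ne\chi(v)\}\bigr|,
\]
where $X(\chi)$ counts the crossings between two edges of $H$ of the same
colour.

\begin{lemma}\label{lem:sheets}
Every colouring has cost at least $\CR(H)$.
\end{lemma}

\begin{proof}
Delete from the sphere a small open disc around $a$ that meets only the initial
parts of the apex edges. Take two copies $\Sigma_0,\Sigma_1$ of the remaining
closed disc, and glue them by the identity map of the boundary. This gives a
sphere. Each $v\in V(H)$ has copies $v_0\in\Sigma_0$ and $v_1\in\Sigma_1$, and
the two copies of $av$ form an arc $Q_v$ from $v_0$ to $v_1$. These arcs are
pairwise disjoint.

For each edge $e$ of $H$, keep only its copy in $\Sigma_{\chi(e)}$. The kept
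edges cross each other $X(\chi)$ times. An edge that crosses $av$ is kept in
exactly one sheet, so the kept edges cross $Q_v$ exactly $h(v)$ times.

Place the vertex $v$ at $v_{\chi(v)}$. The edges at $v$ of the other colour
end at the wrong end of $Q_v$. Detach them from that point and prolong them to
$v_{\chi(v)}$, side by side, in a thin strip around $Q_v$. Each prolongation
creates $h(v)$ crossings. The strips are disjoint, so no two prolongations
cross. We have drawn $H$ with as many crossings as the cost of $\chi$.
\qed\end{proof}

From now on $G$ is a nonplanar graph and $\widehat D$ is an optimal drawing of
$CG$. As usual, $\widehat D$ is \emph{good}: no edge crosses itself, adjacent
edges do not cross, two edges cross at most once, and no three edges cross at
one point. Let $t$ be the number of crossings between edges of $G$, and put
\[
 s=\sum_{v\in V(G)}h(v),\qquad \eps=t-\CR(G),\qquad \Delta=\CR(CG)-\CR(G).
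\]
Then $\eps\ge0$ and $\Delta=s+\eps$.

A \emph{node} is a vertex of $G$ or a crossing point on an apex edge. The
depth $h(p)$ of a node $p$ on $av$ is the number of crossings on $av$ strictly
between $a$ and $p$. Thus the crossings on $av$ have depths
$0,1,\dots,h(v)-1$. The nodes divide the edges of $G$ into \emph{segments}.
The cost of a colouring of the nodes and segments is defined as above, with
nodes in place of vertices and segments in place of edges.

\begin{corollary}\label{cor:sheets}
Every colouring of the nodes and segments has cost at least $\CR(G)$.
\end{corollary}

\begin{proof}
For each crossing $p$ of an edge $e$ with an apex edge $av$, subdivide $e$ by
a vertex $p'$ very close to $p$, and join $p'$ to $a$ by an arc running beside
$av$. Run these arcs at distinct distances from $av$, so that they do not
cross. The arc $ap'$ has $h(p)$ crossings. We obtain a drawing of the cone of a
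subdivision of $G$, whose edges correspond to the segments. Now apply
Lemma~\ref{lem:sheets}.
\qed\end{proof}

\section{Lower bound for the cone of a multigraph}\label{sec:lower}

Here we prove the first inequality of Theorem~\ref{thm:multi}. The argument in
the arXiv version of \cite{AADM} bounds the number of crossings on the edges
at a vertex $v$ by letting the apex stand in for $v$. That step requires that
no parallel edges meet $v$, since the apex has only one edge to each vertex.
We use neither that step nor the resulting theorem.

A \emph{piece} of an edge $e$ is either $e$ itself or one of its segments. The
\emph{capacity} of a piece with ends $p$ and $q$ is $h(p)+h(q)$. A set
$K\subseteq E(G)$ is \emph{tame} if, for every piece of every edge in $K$, the
number of its crossings with edges of $K$ is at most its capacity. Write $t(K)$
for the number of crossings between edges of $K$. We first find a tame set that
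carries most of the crossings, and then bound $t(K)$.

\begin{lemma}\label{lem:core}
There is a tame set $K$ with $\CR(G)\le t(K)+(s+1)\eps$.
\end{lemma}

\begin{proof}
Put $E_0=E(G)$. If $E_{i-1}$ is not tame, choose $e_i\in E_{i-1}$ having a
piece $\pi_i$ whose capacity is exceeded within $E_{i-1}$, and put
$E_i=E_{i-1}\setminus\{e_i\}$. Take $\pi_i=e_i$ whenever the capacity of $e_i$
itself is exceeded. The process ends with a tame set $K=E_r$.

Let $x_i$ and $y_i$ be the numbers of crossings of $e_i$ and of $\pi_i$ with
the edges of $E_i$. Let $c_i<y_i$ be the capacity of $\pi_i$, and put
$g_i=\lceil(y_i-c_i)/2\rceil\ge1$. Then
\begin{equation}\label{eq:xi}
 t=t(K)+\sum_{i=1}^r x_i
 \qquad\text{and}\qquad x_i\le s+2g_i .
\end{equation}
For the inequality, note that the capacity of a whole edge is at most $s$. If
$\pi_i=e_i$, then $x_i=y_i\le c_i+2g_i\le s+2g_i$. Otherwise $x_i$ is at most
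the capacity of $e_i$.

We now colour the nodes and segments. Give colour $0$ to everything except the
interiors of the pieces $\pi_1,\dots,\pi_r$. For $i=r,r-1,\dots,1$, give one
common colour to the segments and interior nodes of $\pi_i$, chosen as follows.
At this moment all edges of $E_i$ have been coloured. Suppose that, among the
$y_i$ crossings on $\pi_i$, exactly $y_i^j$ are with segments of colour $j$.
Colour $0$ on $\pi_i$ contributes $y_i^0$ to the cost, and colour $1$
contributes $y_i^1+c_i$. Choose the cheaper one, which contributes at most
$\lfloor(y_i+c_i)/2\rfloor=y_i-g_i$. The crossings of the rest of $e_i$ with
$E_i$ contribute at most $x_i-y_i$. By Corollary~\ref{cor:sheets},
\begin{equation}\label{eq:greedy}
 \CR(G)\le t(K)+\sum_{i=1}^r(x_i-g_i)=t-\sum_{i=1}^r g_i .
\end{equation}
Hence $\sum_i g_i\le\eps$. By (\ref{eq:xi}) we have
$x_i-g_i\le s+g_i\le(s+1)g_i$, and the first inequality in (\ref{eq:greedy})
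gives the lemma.
\qed\end{proof}

\begin{lemma}\label{lem:tame}
If $K$ is tame, then $t(K)\le s(s-1)$.
\end{lemma}

\begin{proof}
In this proof we consider only segments of edges in $K$. Cut the sphere open
along the apex edges, obtaining a closed disc. Its boundary consists of one
\emph{block} $B_z$ for each $z\in V(G)$, formed by two copies of $az$ joined at
$z$. Each crossing on $az$ appears twice in $B_z$. Along $B_z$, the depths of
the nodes increase up to $z$ and then decrease.

The segments become arcs in the disc with their ends on the boundary. Since
$\widehat D$ is good, no segment has both ends in one block, and two segments
cross exactly when they have four distinct ends that alternate on the boundary.

Call an edge $e=vz$ of $K$ \emph{idle at $v$} if $e$ is a single segment, and
every segment crossing $e$ has an end in $B_z$ and no end in $B_v$. Otherwise
call $e$ \emph{active at $v$}. Let $d(v)$ be the number of edges active at $v$.

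If $e$ is active at both ends, it has at most $h(v)+h(z)$ crossings with $K$.
If it is idle at $v$, then every edge of $K$ crossing it also crosses $az$, so
it has at most $h(z)$ such crossings. If it is idle at both ends, it has none.
Summing over $K$, we get
\begin{equation}\label{eq:active}
 2\,t(K)\le\sum_{v\in V(G)}h(v)\,d(v).
\end{equation}
The lemma therefore follows from the next claim.

\begin{claim}
If $h(v)\ge1$, then $d(v)\le2s-2$.
\end{claim}

Open the boundary circle at $v$ and view it as a line. It begins with one half
$B^-$ of $B_v$, continues with the blocks $B_z$ for $z\ne v$, and ends with the
other half $B^+$. Identify each segment not incident with $v$ with the
\emph{interval} between its ends. An interval \emph{spans} $B_z$ if $B_z$ lies
in its interior. No interval has its right end in $B^-$ or its left end in
$B^+$.

For each edge active at $v$, take its segment at $v$ and place a \emph{mark} on
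the other end of that segment. There are $d(v)$ marks, counted with
multiplicity. None lies in $B_v$. The marks in $B_z\setminus\{z\}$ lie on
copies of distinct crossings of $az$, because they come from distinct edges.
A mark in the interior of an interval gives a crossing with that interval. So,
by tameness,
\begin{equation}\label{eq:marks}
 \text{an interval $[p,q]$ has at most $h(p)+h(q)$ marks in its interior.}
\end{equation}

Among the intervals starting in $B^-$, let $I^-$ be one that reaches farthest
to the right. Among those ending in $B^+$, let $I^+$ be one that reaches
farthest to the left. Either is omitted if it does not exist.

Suppose a vertex $z$ is marked. Then some edge $vz$ is a single segment and is
active at $v$. So $z$ is interior to an interval that has no end in $B_z$ or
has an end in $B_v$. In the first case this interval spans $B_z$. In the second
case $z$ is interior to $I^-$ or $I^+$. We may therefore choose an
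inclusion-minimal family $\mathcal F'$ of intervals such that $B_z$ is spanned
by a member of $\mathcal F'$ whenever $z$ is a marked vertex interior to
neither $I^-$ nor $I^+$. Put $\mathcal F=\mathcal F'\cup\{I^-,I^+\}$. Every
marked vertex is interior to a member of $\mathcal F$.

Each of the parts $B^-$, $B^+$ and $B_z$ $(z\ne v)$ contains the left end of at
most one member of $\mathcal F$, and the right end of at most one. Indeed, if
two members of $\mathcal F'$ start in the same part, or end in the same part,
then one spans every block spanned by the other, contrary to minimality. If
$J\in\mathcal F'$ starts in $B^-$, or ends in the same part as $I^-$, then
$I^-$ spans every block spanned by $J$, and $J$ is superfluous. The same holds
symmetrically for $I^+$. Finally, $I^-$ does not end in $B^+$, and $I^+$ does
not start in $B^-$.

Call a mark \emph{free} if it is interior to no member of $\mathcal F$. No free
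mark lies on a vertex. Charge each part with the depths of the ends of members
of $\mathcal F$ lying in it, and with $1$ for each of its free marks. By
(\ref{eq:marks}), the total charge is at least $d(v)$.

Each of $B^-$ and $B^+$ contains no mark and at most one end, which is a
crossing of $av$. So each is charged at most $h(v)-1$.

Now let $z\ne v$. The block $B_z$ has at most $h(z)$ free marks. If it contains
at most one end, it is charged at most $2h(z)$. Otherwise it contains the right
end $p$ of one member of $\mathcal F$ and the left end $q$ of another. Points
of $B_z$ to the left of $p$, or to the right of $q$, are interior to one of
these two intervals. So every free mark in $B_z$ lies between $p$ and $q$, and
has depth at least $m=\min\{h(p),h(q)\}$. Only $h(z)-m$ crossings on $az$ have
depth at least $m$. Hence $B_z$ is charged at most
\[
 h(p)+h(q)+h(z)-m=\max\{h(p),h(q)\}+h(z)\le2h(z).
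\]
Altogether, $d(v)\le2(h(v)-1)+2(s-h(v))=2s-2$. This proves the claim and the
lemma.
\qed\end{proof}

\begin{proof}[of the lower bound in Theorem~\ref{thm:multi}]
Lemmas~\ref{lem:core} and~\ref{lem:tame} give
\begin{equation}\label{eq:both}
 \CR(G)\le s(s-1)+(s+1)\eps .
\end{equation}
We first check that $\Delta\ge2$. If $s=0$, then a uniformly random colouring
of $G$ has expected cost $t/2$, while a constant colouring has cost $t>t/2$.
By Lemma~\ref{lem:sheets} we get $\CR(G)<t/2$, so $\Delta=\eps>\CR(G)\ge1$. If
$s=1$, then (\ref{eq:both}) forces $\eps\ge1$. If $s\ge2$, there is nothing to
check. Therefore
\begin{equation}\label{eq:quadratic}
 \CR(G)\le s(s-1)+(s+\Delta-1)\eps=\Delta(\Delta-1).
\end{equation}
If $\CR(G)\ge k$, it follows that $\Delta\ge\frac12+\sqrt{k+1/4}$. Since
$\CR(CG)\ge k+\Delta$, we are done.
\qed\end{proof}

\section{Upper bound and exact values for multigraphs}\label{sec:upper}

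The upper bound in \cite{AADM} comes from a graph with three vertices of
positive depth. Two such vertices do better, provided that they are tied
together by many parallel edges.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1,
 vx/.style={circle,draw,fill=white,inner sep=1.3pt}]
 \node[vx,label=left:{\small $v$}] (v) at (-2.4,0) {};
 \node[vx,label=right:{\small $w$}] (w) at (2.4,0) {};
 \node[vx,label=above:{\small $x_1$}] (x1) at (-1.7,1) {};
 \node[vx,label=above:{\small $x_2$}] (x2) at (0,1.45) {};
 \node[vx,label=above:{\small $x_3$}] (x3) at (1.7,1) {};
 \node[vx,label=below:{\small $y_1$}] (y1) at (-1.7,-1) {};
 \node[vx,label=below:{\small $y_2$}] (y2) at (0,-1.45) {};
 \node[vx,label=below:{\small $y_3$}] (y3) at (1.7,-1) {};
 \draw[line width=1.8pt] (v)--(x1)--(x2)--(x3)--(w)--(y3)--(y2)--(y1)--(v)--(w);
 \draw (v)--(x2) (v)--(x3) (w)--(x1) (w)--(x2);
 \draw (v)--(y2) (v)--(y3) (w)--(y1) (w)--(y2);
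 \draw (x1) .. controls (-3.7,1.2) and (-3.7,-1.2) .. (y1);
 \draw (x3) .. controls (3.7,1.2) and (3.7,-1.2) .. (y3);
 \node at (-3.5,0) {\small $\alpha$};
 \node at (3.5,0) {\small $\beta$};
\end{tikzpicture}
\caption{The graph $G_k$. Each line represents a class of parallel edges, and
the thick classes have $2k$ edges. The apex goes in the unbounded face.}
\label{fig:Gk}
\end{figure}

\begin{proof}[of the upper bound in Theorem~\ref{thm:multi}]
Let $\ell=\lceil\sqrt{2k}\,\rceil$, $\alpha=\lfloor\ell/2\rfloor$ and
$\beta=\lceil\ell/2\rceil$. Then $2\alpha\beta=\lfloor\ell^2/2\rfloor\ge k$, so
$k=k_x+k_y$ for some integers $k_x,k_y$ between $0$ and $\alpha\beta$.

To build the graph $G_k$ of Figure~\ref{fig:Gk}, take the edge $vw$ and the
paths $P_x=vx_1x_2x_3w$ and $P_y=vy_1y_2y_3w$, and give each of these nine
edges multiplicity $2k$. Add $\alpha$ edges $x_1y_1$ and $\beta$ edges
$x_3y_3$. Next write $k_x=b\alpha+c$ with $0\le c<\alpha$, and add the
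following \emph{chords} of $P_x$: $b$ edges $vx_3$, $c$ edges $wx_1$,
$\alpha-c$ edges $wx_2$, and, if $c>0$, one edge $vx_2$. Add chords of $P_y$ in
the same way, using $k_y$.

Two chords of the same path \emph{conflict} if their ends are distinct and
alternate along the path. There are $k_x+k_y=k$ conflicting pairs. A chord at
$v$ is in at most $\alpha$ of them, and a chord at $w$ is in at most $\beta$.

The drawing in the figure has $k$ crossings. An apex in its unbounded face
reaches every $x_i$ and $y_i$ without crossings, reaches $v$ with $\alpha$
crossings, and reaches $w$ with $\beta$ crossings. So $\CR(CG_k)\le k+\ell$.

Suppose that $G_k$ has a drawing with fewer than $k$ crossings. Then each thick
class contains an uncrossed edge. Nine such edges form a plane graph with three
faces, and every other edge lies in one of these faces. Let $F$ be the face
bounded by $P_x\cup P_y$. All edges $x_1y_1$ and $x_3y_3$ lie in $F$. A chord
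at $v$ drawn in $F$ crosses the $\alpha$ edges $x_1y_1$, and a chord at $w$
drawn in $F$ crosses the $\beta$ edges $x_3y_3$. So each chord in $F$ has at
least as many crossings with these edges as it has conflicts. Two conflicting
chords that both avoid $F$ lie in the same face, and cross each other. This
accounts for at least $k$ distinct crossings, a contradiction. Hence
$\CR(G_k)=k$ and $f(k)\le k+\ell$.
\qed\end{proof}

Since $f(k)$ is an integer, the two bounds sometimes meet.

\begin{corollary}
We have $f(1)=3$, $f(2)=4$, $f(3)=6$, $f(4)=7$, $f(7)=11$ and $f(8)=12$.
\end{corollary}

By \cite{AADM}, $f_s(2)=5$, so parallel edges already make a difference at
$k=2$.

\section{Asymptotics for simple graphs and bounded multiplicity}
\label{sec:simple}

So far, all vertices of $G$ have stayed in one sheet. Moving them gives an
inequality in terms of the \emph{density}
\[
 \gamma(G)=\max_{\emptyset\ne U\subseteq V(G)}\frac{|E(G[U])|}{|U|}.
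\]
A nonplanar graph contains a cycle, and so has density at least $1$.

\begin{theorem}\label{thm:density}
Every nonplanar graph $G$ satisfies
\[
 \CR(CG)\ge\Bigl(1+\frac1{\gamma(G)}\Bigr)\CR(G).
\]
\end{theorem}

\begin{proof}
Let each edge of $G$ be \emph{owned} by an end of larger depth, with ties
broken arbitrarily. Colour the vertices independently and uniformly at random,
and give each edge the colour of its owner.

Two crossing edges are not adjacent, so they have different owners, and they
get the same colour with probability $1/2$. An edge $uv$ owned by $v$ always
has the colour of $v$. It differs in colour from $u$ with probability $1/2$,
and then contributes $h(u)=\min\{h(u),h(v)\}$ to the cost. By
Lemma~\ref{lem:sheets},
\[
 \CR(G)\le\frac t2+\frac12\sum_{uv\in E(G)}\min\{h(u),h(v)\}.
\]
Put $V_j=\{v\in V(G):h(v)\ge j\}$. The last sum equals
\[
 \sum_{j\ge1}|E(G[V_j])|\le\gamma(G)\sum_{j\ge1}|V_j|=\gamma(G)\,s .
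\]
Substituting $t=\CR(G)+\eps$, we obtain
$\CR(G)\le\eps+\gamma(G)s\le\gamma(G)\Delta$.
\qed\end{proof}

It remains to bound the density by the crossing number. Any form of the
Crossing Lemma gives $\gamma(G)=O(\CR(G)^{1/4})$ for nonplanar simple graphs.
For the explicit constant we use the following two estimates.

\begin{lemma}\label{lem:known}
Let $H$ be a simple graph with $n\ge3$ vertices and $m$ edges.
\begin{itemize}
\item[(1)] (B\"ungener and Kaufmann \cite{BK})
 $\CR(H)\ge5m-\frac{203}{9}(n-2)$.
\item[(2)] (Ackerman \cite{Ackerman})
 If $m\ge6.95\,n$, then $\CR(H)\ge\frac1{29}\,m^3/n^2$.
\end{itemize}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:simple}]
The bound is increasing in $k$, so we may assume that $k=\CR(G)\ge1$. We must
show that $\Delta\ge\frac12k^{3/4}$.

For $k\le25$ this follows from (\ref{eq:quadratic}). If $k\le16$, then
$\Delta>\sqrt k\ge\frac12k^{3/4}$. If $17\le k\le20$, then
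$\Delta\ge5>\frac12\,20^{3/4}$. If $21\le k\le25$, then
$\Delta\ge6>\frac12\,25^{3/4}$.

Let $k\ge26$ and $\gamma=\gamma(G)$. By Theorem~\ref{thm:density}, it suffices
to prove that $\gamma^4/16\le k$. Take a subgraph with $n$ vertices and
$\gamma n$ edges. Its crossing number is at most $k$, and $n\ge2\gamma+1$
because it is simple.

If $\gamma\le203/45$, then $\gamma^4/16<26\le k$. If $\gamma\ge6.95$, then
Lemma~\ref{lem:known}(2) gives $k\ge\gamma^3n/29\ge2\gamma^4/29>\gamma^4/16$.
In the remaining range $n\ge11$, and Lemma~\ref{lem:known}(1) gives
\[
 k\ge\Bigl(5\gamma-\frac{203}9\Bigr)n+\frac{406}9\ge55\gamma-203 .
\]
At the two ends of this range, $55\gamma-203$ exceeds $45$ and $179$, while
$\gamma^4/16$ is less than $26$ and $146$, respectively. By convexity,
$\gamma^4/16\le55\gamma-203$ throughout the range.
\qed\end{proof}

The exponents $1/2$ and $3/4$ are the two extreme cases of one formula. Let
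$f_\mu(k)$ be the minimum of $\CR(CG)$ over the graphs with $\CR(G)\ge k$ in
which any two vertices are joined by at most $\mu$ edges. The case $\mu=1$ of
the next theorem is Corollary~\ref{cor:theta}.

\begin{theorem}\label{thm:mu}
For all positive integers $k$ and $\mu$, with absolute implied constants,
\[
 f_\mu(k)=k+\Theta\bigl(\sqrt k+k^{3/4}/\sqrt\mu\,\bigr).
\]
\end{theorem}

\begin{proof}
For the lower bound we may again assume that $\CR(G)=k$. If $\mu\ge\sqrt k$,
then the term $\sqrt k$ dominates and Theorem~\ref{thm:multi} applies. Let
$\mu<\sqrt k$, so that the other term dominates.

Sz\'ekely \cite{Szekely} proved that a graph with $n$ vertices, $m\ge5\mu n$
edges and multiplicities at most $\mu$ has crossing number at least
$c\,m^3/(\mu n^2)$, where $c>0$ is an absolute constant. Apply this to a
subgraph with $m=\gamma n$, where $\gamma=\gamma(G)$, and note that
$n\ge2\gamma/\mu$. We find that $\gamma<5\mu$ or $k\ge2c\gamma^4/\mu^2$. In
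both cases $\gamma=O(\sqrt\mu\,k^{1/4})$, and Theorem~\ref{thm:density} gives
the lower bound.

For the upper bound we use disjoint unions of complete graphs, as is done in
\cite{AADM} for $\mu=1$. Let $K_n^r$ be $K_n$ with every edge of multiplicity
$r$. Keeping one random edge from each parallel class of a drawing shows that
$\CR(K_n^r)\ge r^2\CR(K_n)$. Conversely, take an optimal drawing of $K_n$, put
the apex near a vertex, and route the apex edges along the edges at that
vertex. Each apex edge crosses each edge of $K_n$ at most once. Replacing the
edges of $K_n$ by bundles of $r$ edges gives
\begin{equation}\label{eq:bundle}
 \CR(CK_n^r)\le r^2\CR(K_n)+rn^3 .
\end{equation}

Put $k_0=k$. While $k_i\ge\mu^2$, let $n_i\ge5$ be the largest integer with
$\mu^2\CR(K_{n_i})\le k_i$, and put $k_{i+1}=k_i-\mu^2\CR(K_{n_i})$. Since
$\CR(K_n)=\Theta(n^4)$ for $n\ge5$, the $k_i$ decrease at least geometrically,
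with an absolute ratio below $1$, and $\mu n_i^3=O(k_i^{3/4}/\sqrt\mu)$. Let
$k'<\mu^2$ be the final remainder, and put $r=\lceil\sqrt{k'}\,\rceil\le\mu$.

The disjoint union $G$ of the graphs $K_{n_i}^\mu$ and $K_5^r$ has crossing
number at least $k-k'+r^2\ge k$. The cones of these graphs can be drawn around
a common apex without crossing one another. By (\ref{eq:bundle}),
\[
 \CR(CG)\le k-k'+r^2+125r+\sum_i\mu n_i^3
 =k+O\bigl(\sqrt k+k^{3/4}/\sqrt\mu\,\bigr).
\]
\qed\end{proof}

\subsection*{Summary}

The least increase in the crossing number caused by an apex is now known up to
a constant factor, for every bound on the edge multiplicity. In particular, a
weak form of Richter's question has a positive answer: for a simple graph with
$\CR(G)\ge\CR(K_n)$, the apex adds $\Omega(n^3)$ crossings, which is the order
of $\CR(K_{n+1})-\CR(K_n)$.

The leading constants remain open. For simple graphs, the ratio
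$(f_s(k)-k)/k^{3/4}$ lies between $1/2$ and $\sqrt2+o(1)$, where the upper
value rests on \cite{AADM,OpenAI}. On complete graphs,
Theorem~\ref{thm:density} loses a factor of about $2$ in the increase, so a
sharper Crossing Lemma alone would not prove (\ref{eq:conj}). For multigraphs,
the two bounds on $f(k)-k$ differ asymptotically by a factor of $\sqrt2$, and
we expect the construction of Section~\ref{sec:upper} to be optimal.

\begin{conjecture}
For every $k\ge1$, $f(k)=k+\lceil\sqrt{2k}\,\rceil$.
\end{conjecture}

The first undecided case is $f(5)$, which is $8$ or $9$.

\end{document}
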